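\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\base}{\mathsf{i}\mathrm{I}\Sigma_1}
\newcommand{\iGLC}{\mathsf{iGLC}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\ha}{\mathsf{HA}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\closing}{\hfill$\lozenge$}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt,topsep=3pt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Rosser Sentences and the Completeness Principle}

\medskip

\medskip
\textbf{Abstract}
\end{center}
{\footnotesize
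Visser and Zoethout proved that the intuitionistic provability logic $\iGLC$ is arithmetically complete for $\Sigma_1$-sound theories with a suitable pair of provability predicates $\Box$ and $\triangle$. We give a short, self-contained proof of their theorem in its full generality. It uses neither a Solovay function nor Kripke semantics. The realization is built by recursion from one elementary lemma on Rosser sentences, and is verified by propositional modal reasoning.

\medskip
\textit{Keywords \& Phrases}. Provability Logic, Constructivism, Witness Comparison

\tableofcontents}

\section{Introduction}

In 1976, Solovay \cite{Solovay} showed that L\"ob's logic $\GL$ captures every modal principle that Peano Arithmetic proves about its own provability predicate. His method was to simulate a finite Kripke model by a self-referential function, which moves through the model in response to proofs about its future behaviour.

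Intuitionistic arithmetic allows for principles of a different kind. A striking one is the \emph{completeness principle} $A\to\Box A$, studied in \cite{Visser}. Classically it implies $\Box\bot$, but intuitionistically it does not. Adding it to the intuitionistic version of $\GL$ yields the logic $\iGLC$, also known as the strong L\"ob logic $\mathsf{iSL}$.

The main theorem of Visser and Zoethout \cite[Theorem 3.3.4]{VZ} is an arithmetical completeness theorem for $\iGLC$. It concerns theories that prove the completeness principle for two predicates $\Box$ and $\triangle$, together with $\Box\triangle S\to\Box S$ for $\Sigma_1$-sentences $S$. From it they derive, among other things, Ardeshir and Mojtahedi's description \cite{AM} of the $\Sigma_1$-provability logic of Heyting Arithmetic $\ha$. Their proof begins with the finite model property for frames with two relations. A countermodel is extended by an infinite tail, and a Solovay function with two kinds of moves is defined on the result. Most of the work then goes into analysing, inside arithmetic, when and how this function has moved. Sierra Miranda \cite{Sierra} has applied these tools to subtheories of $\ha$. We know of no proof of the theorem by another method.

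Our aim is to give a simpler proof. We attach sentences directly to the saturated sets $w$ of subsentences of a given non-theorem, starting from the largest sets. For each $w$, a Rosser construction provides mutually exclusive sentences $R_{wv}$, one for every proper extension $v$ of $w$. Under the assumption $R_{wv}$, the interpretation attached to $w$ agrees with the one attached to $v$. So the equivalences that we need at $w$ follow, by induction, from the disjunction $E_w$ of the $R_{wv}$. What remains is to see that the two sides of each equivalence both hold or both imply $E_w$, and this takes a few lines per connective. No computation has to be followed through time. Witnesses are compared only once, in Lemma~\ref{rosser}.

The proof owes several things to earlier work. From \cite{VZ} we keep the idea of using $\Box$ for modal steps and $\triangle$ for the remaining steps, the plan of assigning $\Sigma_1$-sentences to all the modal sentences involved, and the repeated use of $\Box\triangle S\to\Box S$. Section~\ref{sec:modal} consists of standard arguments from canonical model constructions. Lemma~\ref{rosser} is a variation on Rosser's argument \cite{Rosser} and on the Friedman--Goldfarb--Harrington theorem (see \cite{Kurahashi}). There are also three related treatments of the classical logic $\GL$. De Jongh, Jumelet and Montagna \cite{JJM} emulate Solovay's function by fixed points involving witness comparison. Pakhomov \cite{Pakhomov} assigns exclusive $\Sigma_1$-sentences to the successors of each node, as we do; his sentences are explicit, and their verification rests on a model-theoretic theorem on injecting inconsistencies. Becker and Sierra Miranda \cite{BS} avoid Kripke semantics by running Solovay's construction on a failed proof search.

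The paper is arranged as follows. Section~\ref{sec:pre} contains the definitions and a few derived rules. In Section~\ref{sec:main}, we construct the sentences, show that they respect the connectives, and deduce the theorem. Section~\ref{sec:concl} compares the two proofs. The only results that we take for granted are the textbook facts listed in Section~\ref{sec:arith}.

\section{Prerequisites}\label{sec:pre}

We describe the arithmetical setting in Sections~\ref{sec:arith} and~\ref{sec:cp}, and the modal setting in Section~\ref{sec:modal}. The terminology follows \cite{VZ}.

\subsection{Arithmetic and Provability Predicates}\label{sec:arith}

Let $\base$ be intuitionistic arithmetic in the language $\{0,\mathsf S,+,\times\}$ with induction for $\Sigma_1$-formulae, that is, for formulae $\exists y\,D$ with $D\in\Delta_0$. By a \emph{theory} we mean any extension of $\base$ in this language. A theory is \emph{$\Sigma_1$-sound} if all the $\Sigma_1$-sentences that it proves are true. A \emph{$\Sigma$-sentence} is a sentence that is equivalent in $\base$ to a $\Sigma_1$-sentence. The empty disjunction is $\bot$ and the empty conjunction is $\top$. We use the following standard facts.
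\begin{enumerate}
\item The theory $\base$ proves trichotomy for $<$. For $\Delta_0$-formulae, it proves excluded middle and the least number principle.
\item The $\Sigma$-sentences include $\top$ and $\bot$ and are closed under $\wedge$ and $\vee$.
\item (Diagonalization) Given formulae $F_i(x_1,\dots,x_k)$ for $1\le i\le k$, there are sentences $G_1,\dots,G_k$ such that $\base$ proves $G_i\leftrightarrow F_i(\gn{G_1},\dots,\gn{G_k})$ for each $i$. As primitive recursive functions are representable, the same holds with $\gn{G_j\to S_j}$ in place of $\gn{G_j}$, for any given sentences $S_1,\dots,S_k$.
\end{enumerate}

\begin{defi}
Let $P(x)$ be a $\Sigma_1$-formula, and abbreviate $P(\gn A)$ by $\Box A$. We call $\Box$ a \emph{provability predicate} for the theory $T$ if, for all sentences $A,B$ and all $\Sigma_1$-sentences $S$:
\begin{enumerate}
\item $\vdash_T A$ implies $\mathbb N\models\Box A$;
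\item $\base$ proves $\Box(A\to B)\to(\Box A\to\Box B)$;
\item $\base$ proves $S\to\Box S$.\closing
\end{enumerate}
\end{defi}

\subsection{Good Pairs and the Completeness Principle}\label{sec:cp}

For a provability predicate $\nabla$, the \emph{completeness principle} $\mathrm{CP}_\nabla$ consists of all sentences $A\to\nabla A$. We write $\nabla^nA$ for $A$ preceded by $n$ copies of $\nabla$.

\begin{defi}\label{good}
A pair $(\Box,\triangle)$ is \emph{good} for $T$ if:
\begin{enumerate}
\item both $\Box$ and $\triangle$ are provability predicates for $T$;
\item $\mathbb N\models\Box A$ implies $\vdash_TA$, for every sentence $A$;
\item $T$ proves $\mathrm{CP}_\triangle$;
\item $T$ proves $\Box\triangle S\to\Box S$ for every $\Sigma_1$-sentence $S$.\closing
\end{enumerate}
\end{defi}

\begin{conv}\label{conv}
From now on, $(\Box,\triangle)$ is a good pair for a theory $T$ that also proves $\mathrm{CP}_\Box$. For a finite set $\Gamma$ of sentences, $\Gamma\vdash A$ means that $T$ proves $\bigwedge\Gamma\to A$. A chain $A\vdash B\vdash C$ stands for $A\vdash B$ and $B\vdash C$.\closing
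\end{conv}

The completeness principle allows us to keep side assumptions when we reason under a box. This is the first of the following three rules.

\begin{lem}\label{rules}
Let $\nabla\in\{\Box,\triangle\}$.
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item[\textup{(N)}] If $\Gamma,A_1,\dots,A_k\vdash B$, then $\Gamma,\nabla A_1,\dots,\nabla A_k\vdash\nabla B$. In particular, $\Gamma\vdash A\leftrightarrow B$ implies $\Gamma\vdash\nabla A\leftrightarrow\nabla B$.
\item[\textup{(L)}] If $\Gamma,\Box A\vdash A$, then $\Gamma\vdash A$.
\item[\textup{(Abs)}] If $S$ is a $\Sigma$-sentence, then $\Box\triangle^nS\vdash\Box S$ for all $n$, and $\triangle S\vdash\Box S$.
\end{itemize}
\end{lem}

\begin{proof}
(N) By $\mathrm{CP}_\nabla$, we have $\Gamma\vdash\nabla(A_1\to(\cdots\to(A_k\to B)))$. Now distribute $\nabla$ over the implications.

(L) Choose $G$ with $\vdash G\leftrightarrow(\Box G\to A)$. Then $\Box G,G\vdash A$, so $\Box G\vdash\Box A$ by (N). The hypothesis gives $\Gamma,\Box G\vdash A$, that is, $\Gamma\vdash G$. By $\mathrm{CP}_\Box$ we get $\Gamma\vdash\Box G$, and hence $\Gamma\vdash A$.

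(Abs) By (N), clause (iv) of Definition~\ref{good} extends to $\Sigma$-sentences. Applying it $n$ times gives the first claim. For the second, $\triangle S\vdash\Box\triangle S\vdash\Box S$.
\end{proof}

\subsection{The Logic $\iGLC$}\label{sec:modal}

Modal sentences are built from proposition letters and $\bot$ by means of $\wedge$, $\vee$, $\to$ and $\Box$.

\begin{defi}
\begin{enumerate}
\item The logic $\iGLC$ extends intuitionistic propositional logic by the schemes
\[\Box(A\to B)\to(\Box A\to\Box B),\qquad\Box(\Box A\to A)\to\Box A,\qquad A\to\Box A.\]
Its rules are modus ponens and necessitation. For finite $\Gamma$, we write $\Gamma\vdash_\iGLC A$ if $\bigwedge\Gamma\to A$ is a theorem of $\iGLC$.
\item A \emph{realization} is a map $\sigma$ from modal to arithmetical sentences that commutes with $\bot$, $\wedge$, $\vee$, $\to$ and satisfies $\sigma(\Box A)=\Box\sigma(A)$. It is determined by its values on the proposition letters. If these are $\Sigma_1$-sentences, then $\sigma$ is a \emph{$\Sigma_1$-realization}.\closing
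\end{enumerate}
\end{defi}

The rules (N), for $\Box$, and (L) also hold for $\vdash_\iGLC$. The proof of (N) is unchanged. For (L), note that $\Box A\to A$ yields $\Box(\Box A\to A)$, hence $\Box A$, hence $A$.

Fix a finite set $X$ of modal sentences that is closed under subsentences.

\begin{defi}
A set $w\subseteq X$ is \emph{saturated} if:
\begin{enumerate}
\item $w\nvdash_\iGLC\bot$;
\item $w$ contains every $B\in X$ with $w\vdash_\iGLC B$;
\item whenever $w$ contains $B\vee C$, it contains $B$ or $C$.
\end{enumerate}
The letters $u,v,w$ range over saturated sets. We put $d(w)=|X\setminus w|$, so that $w\subsetneq v$ implies $d(v)<d(w)$. We write $w\sqsubset v$ if $w\subsetneq v$ and $\{B\mid\Box B\in w\}\subseteq v$.\closing
\end{defi}

\begin{lem}\label{ext}
\begin{enumerate}
\item If $\Gamma\subseteq X$ and $\Gamma\nvdash_\iGLC A$, then there is a $v\supseteq\Gamma$ with $A\notin v$.
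\item If $(B\to C)\in X\setminus w$, then there is a $v\supseteq w$ with $B\in v$ and $C\notin v$.
\item If $\Box B\in X\setminus w$, then there is a $v$ with $w\sqsubset v$ and $B\notin v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a maximal subset of $X$ that includes $\Gamma$ and does not derive $A$. It is consistent, and by maximality it contains its consequences in $X$. If it contained $B\vee C$ but neither disjunct, it would derive both $B\to A$ and $C\to A$, and hence $A$. So it is saturated.

(ii) We have $w,B\nvdash_\iGLC C$, so (i) applies.

(iii) Let $\Gamma=w\cup\{C\mid\Box C\in w\}$. If $\Gamma,\Box B\vdash_\iGLC B$, then $\Gamma\vdash_\iGLC B$ by (L), and so $w\vdash_\iGLC\Box B$ by (N), contrary to $\Box B\notin w$. Hence (i) gives a $v\supseteq\Gamma\cup\{\Box B\}$ with $B\notin v$. Since $\Box B\in v\setminus w$, we have $w\sqsubset v$.
\end{proof}

\section{A Short Proof of Arithmetical Completeness}\label{sec:main}

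In Section~\ref{sec:def}, we assign a $\Sigma$-sentence $[B]_w$ to each $B\in X$ and each saturated $w$. In Section~\ref{sec:pres}, we check that this assignment respects the connectives. The theorem follows in Section~\ref{sec:thm}.

\subsection{Definition of the Rosser Sentences}\label{sec:def}

The following lemma contains all the arithmetic that we still need.

\begin{lem}\label{rosser}
Let $S_1,\dots,S_k$ be sentences and let $\nabla_1,\dots,\nabla_k\in\{\Box,\triangle\}$. There are $\Sigma$-sentences $R_1,\dots,R_k$ such that, for each $i$:
\begin{enumerate}
\item $R_i,R_j\vdash\bot$ for all $j\neq i$;
\item $R_i\vdash\nabla_iS_i$;
\item if $D$ is a sentence with $D,R_i\vdash S_i$, then $\nabla_iD\vdash R_1\vee\dots\vee R_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We let $R_i$ say that, among the sentences $\nabla_j(R_j\to S_j)$, the $i$-th is the first to be witnessed. To be precise, write $\nabla_jA$ as $\exists y\,\mathsf{Prf}_j(y,\gn A)$ with $\mathsf{Prf}_j\in\Delta_0$. By diagonalization, choose $R_1,\dots,R_k$ such that $\base$ proves
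\[R_i\leftrightarrow\exists y\,\Big(W_i(y)\wedge\bigwedge_{j<i}\neg W_j(y)\wedge\forall z<y\bigwedge_{j\le k}\neg W_j(z)\Big),\]
where $W_j(y)$ is the $\Delta_0$-formula $\mathsf{Prf}_j(y,\gn{R_j\to S_j})$. Each $R_i$ is then a $\Sigma$-sentence.

(i) Reason in $T$, and let $y$ and $y'$ witness the right-hand sides for $R_i$ and $R_j$. The last conjunct excludes $y<y'$ and $y'<y$, and the middle conjunct excludes $y=y'$.

(ii) By construction, $R_i\vdash\nabla_i(R_i\to S_i)$. By (N), we also have $R_i,\nabla_i(R_i\to S_i)\vdash\nabla_iS_i$.

(iii) By (N), we have $\nabla_iD\vdash\nabla_i(R_i\to S_i)$, that is, $\nabla_iD\vdash\exists y\,W_i(y)$. Reasoning in $T$ from $\exists y\,W_i(y)$, take the least $y$ with $\bigvee_jW_j(y)$, and then the least $j$ with $W_j(y)$. Both steps are constructively available, as the $W_j$ are $\Delta_0$. For this $j$, the sentence $R_j$ holds.
\end{proof}

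\begin{defi}
For $w\subsetneq v$, let $\nabla_{wv}$ be $\Box$ if $w\sqsubset v$, and $\triangle$ otherwise. We define $\Sigma$-sentences $R_{wv}$ (for $v\supsetneq w$), $E_w$ and $[B]_w$ (for $B\in X$) by recursion on $d(w)$. The $R_{wv}$ are obtained by applying Lemma~\ref{rosser} to the sentences $E_v$ and the predicates $\nabla_{wv}$, where $v$ runs through the saturated proper extensions of $w$. Then we put
\[E_w:=\bigvee_{v\supsetneq w}R_{wv},\qquad\qquad
[B]_w:=\begin{cases}\top&\text{if }B\in w,\\[2pt]
\bigvee_{v\supsetneq w}\big(R_{wv}\wedge[B]_v\big)&\text{if }B\notin w.\end{cases}\]
If $w$ is maximal, both disjunctions are empty.\closing
\end{defi}

One may read $R_{wv}$ as `we exit from $w$ to $v$', and $E_w$ as `we exit from $w$'. In this notation, Lemma~\ref{rosser} says the following, for all $u,v\supsetneq w$ and all sentences $D$:
\begin{gather}
R_{wv},R_{wu}\vdash\bot\quad\text{if }u\neq v;\tag{R1}\label{R1}\\
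R_{wv}\vdash\nabla_{wv}E_v;\tag{R2}\label{R2}\\
\text{if }D,R_{wv}\vdash E_v,\text{ then }\nabla_{wv}D\vdash E_w.\tag{R3}\label{R3}
\end{gather}

\begin{lem}\label{basic}
For all $B\in X$ and all $w$:
\begin{enumerate}
\item if $B\notin w$, then $[B]_w\vdash E_w$;
\item if $v\supsetneq w$, then $R_{wv}\vdash[B]_w\leftrightarrow[B]_v$;
\item if $v\supsetneq w$, then $R_{wv}\vdash\Box E_v$;
\item $E_w\vdash\Box^{d(w)}\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) holds by definition. In (ii), both sides are $\top$ if $B\in w$, and otherwise we use \eqref{R1}. Item (iii) follows from \eqref{R2} and (Abs). Item (iv) follows by induction on $d(w)$: for each $v\supsetneq w$, we have $R_{wv}\vdash\Box E_v\vdash\Box^{d(v)+1}\bot\vdash\Box^{d(w)}\bot$, using (iii), (N) and $\mathrm{CP}_\Box$.
\end{proof}

\subsection{Preservation of the Connectives}\label{sec:pres}

If $\bot\in X$, then $[\bot]_w\vdash\bot$ by an immediate induction on $d(w)$, because no saturated set contains $\bot$. We treat the three binary connectives together.

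\begin{lem}\label{binary}
If $\circ\in\{\wedge,\vee,\to\}$ and $B\circ C\in X$, then $\vdash[B\circ C]_w\leftrightarrow([B]_w\circ[C]_w)$.
\end{lem}

\begin{proof}
We use induction on $d(w)$. Write $D$ for $[B]_w\circ[C]_w$. By the induction hypothesis and Lemma~\ref{basic}(ii), each $R_{wv}$ implies the required equivalence. So
\begin{equation}\label{exit}
E_w\vdash[B\circ C]_w\leftrightarrow D.
\end{equation}

\emph{Case 1: $B\circ C\in w$.} We must show $\vdash D$. For $\wedge$, both $[B]_w$ and $[C]_w$ are $\top$. For $\vee$, at least one of them is. For $\to$, if $B\in w$, then $C\in w$ and $[C]_w$ is $\top$. If $B\notin w$, then $[B]_w\vdash E_w\vdash D$, by Lemma~\ref{basic}(i) and \eqref{exit}. Hence $[B]_w\vdash[C]_w$, that is, $\vdash D$.

\emph{Case 2: $B\circ C\notin w$.} Now $[B\circ C]_w\vdash E_w$, so by \eqref{exit} it suffices to show $D\vdash E_w$. For $\wedge$, at least one of $B$ and $C$ lies outside $w$, and for $\vee$, both do. In either case Lemma~\ref{basic}(i) gives the claim. For $\to$, Lemma~\ref{ext}(ii) provides a $v\supseteq w$ with $B\in v$ and $C\notin v$. If $v=w$, then $D\vdash[C]_w\vdash E_w$. Otherwise, since $(B\to C)\notin v$, we get from \eqref{exit} and Lemma~\ref{basic}(i),(ii) that
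\[D,R_{wv}\vdash[B\to C]_v\vdash E_v.\]
So $D\vdash\nabla_{wv}D\vdash E_w$, by the completeness principle and \eqref{R3}.
\end{proof}

The next lemma is the reason for using $\triangle$ when $w\not\sqsubset v$.

\begin{lem}\label{delay}
If $\Box B\in w$, then $E_w\vdash\triangle^{d(w)}[B]_w$.
\end{lem}

\begin{proof}
We use induction on $d(w)$. Let $v\supsetneq w$. If $w\sqsubset v$, then $B\in v$, so $[B]_v$ is $\top$. If not, then $R_{wv}\vdash\triangle E_v\vdash\triangle^{d(v)+1}[B]_v$ by \eqref{R2}, (N) and the induction hypothesis, which applies because $\Box B\in v$. In both cases, $\mathrm{CP}_\triangle$ gives $R_{wv}\vdash\triangle^{d(w)}[B]_v$. By Lemma~\ref{basic}(ii) and (N), it follows that $R_{wv}\vdash\triangle^{d(w)}[B]_w$. This holds for every disjunct $R_{wv}$ of $E_w$.
\end{proof}

\begin{lem}\label{box}
If $\Box B\in X$, then $\Box E_w\vdash[\Box B]_w\leftrightarrow\Box[B]_w$.
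\end{lem}

\begin{proof}
We use induction on $d(w)$.

\emph{Case 1: $\Box B\in w$.} Then $[\Box B]_w$ is $\top$. Since $[B]_w$ is a $\Sigma$-sentence, Lemma~\ref{delay}, (N) and (Abs) give
\[\Box E_w\vdash\Box\triangle^{d(w)}[B]_w\vdash\Box[B]_w.\]

\emph{Case 2: $\Box B\notin w$.} For each $v\supsetneq w$, Lemma~\ref{basic}(iii) and the induction hypothesis give $R_{wv}\vdash[\Box B]_v\leftrightarrow\Box[B]_v$. By Lemma~\ref{basic}(ii) and (N), we obtain
\[E_w\vdash[\Box B]_w\leftrightarrow\Box[B]_w.\]
It remains to show that both sides imply $E_w$. For the left side, this is Lemma~\ref{basic}(i). For the right side, Lemma~\ref{ext}(iii) provides a $v$ with $w\sqsubset v$ and $B\notin v$. Then $[B]_w,R_{wv}\vdash[B]_v\vdash E_v$. As $\nabla_{wv}$ is $\Box$, \eqref{R3} yields $\Box[B]_w\vdash E_w$.
\end{proof}

\subsection{The Completeness Theorem}\label{sec:thm}

We now put the lemmata together, still under Convention~\ref{conv}.

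\begin{prop}\label{counter}
If $\nvdash_\iGLC A$, then $\sigma(A)\vdash\Box^n\bot$ for some $\Sigma_1$-realization $\sigma$ and some $n$.
\end{prop}

\begin{proof}
Let $X$ be the set of subsentences of $A$. By Lemma~\ref{ext}(i), there is a saturated $w$ with $A\notin w$. Choose a $\Sigma_1$-realization $\sigma$ such that $\vdash\sigma(p)\leftrightarrow[p]_w$ for each proposition letter $p\in X$. By induction on $B\in X$, we have
\[\Box E_w\vdash\sigma(B)\leftrightarrow[B]_w.\]
Indeed, this is clear for letters and for $\bot$. The steps for the binary connectives follow from Lemma~\ref{binary}, and the step for $\Box$ follows from (N) and Lemma~\ref{box}. Since $A\notin w$, we find
\[\sigma(A),\Box E_w\vdash[A]_w\vdash E_w.\]
By (L) and Lemma~\ref{basic}(iv), we conclude that $\sigma(A)\vdash E_w\vdash\Box^{d(w)}\bot$.
\end{proof}

\begin{thm}[Visser and Zoethout]\label{main}
Suppose that $T$ is a $\Sigma_1$-sound theory, that $(\Box,\triangle)$ is a good pair for $T$, and that $T$ proves $\mathrm{CP}_\Box$. For every modal sentence $A$, the following are equivalent:
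\begin{enumerate}
\item $\vdash_\iGLC A$;
\item $\vdash_T\sigma(A)$ for every realization $\sigma$;
\item $\vdash_T\sigma(A)$ for every $\Sigma_1$-realization $\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). The theory $T$ proves the distribution scheme and $\mathrm{CP}_\Box$, and the latter gives closure under necessitation. For any arithmetical sentence $B$, rule (L) gives $\Box B\to B\vdash B$, so $\Box(\Box B\to B)\vdash\Box B$ by (N). Thus (ii) follows by induction on $\iGLC$-proofs. Clearly, (ii) implies (iii).

Finally, suppose that (iii) holds and (i) fails. By Proposition~\ref{counter}, $T$ proves $\Box^n\bot$ for some $n$. Take the least such $n$. Since $T$ is $\Sigma_1$-sound, we have $n>0$ and $\mathbb N\models\Box\,\Box^{n-1}\bot$. By clause (ii) of Definition~\ref{good}, $T$ proves $\Box^{n-1}\bot$, contradicting the choice of $n$.
\end{proof}

\begin{rem}
Only the last paragraph uses $\Sigma_1$-soundness and clause (ii) of Definition~\ref{good}. These two hypotheses can therefore be replaced by the weaker assumption that $T$ proves none of the sentences $\Box^n\bot$.\closing
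\end{rem}

\section{Conclusion}\label{sec:concl}

We set out to prove the completeness theorem of \cite{VZ}, under its original hypotheses, by simpler means. The savings are as follows.
\begin{enumerate}
\item Kripke completeness \cite[Theorem 2.4.8]{VZ} and the extension of a finite model by an infinite tail are not needed. The only modal input is Lemma~\ref{ext}.
\item The Solovay function is replaced by Lemma~\ref{rosser}, which compares witnesses once and does not mention a model. There is no function whose totality, monotonicity or true limit has to be established. The recursion takes place outside arithmetic.
\item The formalized analysis of the moves of that function \cite[Lemmata 3.2.2--3.2.6]{VZ} is replaced by the three short inductions of Section~\ref{sec:pres}. Of the sentences $R_{wv}$, they use only \eqref{R1}--\eqref{R3} and the fact that these are $\Sigma$-sentences.
\end{enumerate}

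The applications in \cite[Section 4]{VZ}, including the one to the $\Sigma_1$-provability logic of $\ha$, depend on the Solovay construction only through the statement of Theorem~\ref{main}. They can therefore be based on the present proof. Their other ingredients, such as the construction of particular good pairs and the $\mathsf{TNNIL}$-algorithm, remain as they are there.

\begin{thebibliography}{10}

\bibitem{AM}
M.~Ardeshir and S.\,M.~Mojtahedi.
The $\Sigma_1$-provability logic of $\mathsf{HA}$.
\emph{Annals of Pure and Applied Logic} 169 (2018), 997--1043.

\bibitem{BS}
J.~Becker and B.~Sierra Miranda.
Solovay's construction via proof search.
arXiv:2611.17165, 2026.

\bibitem{JJM}
D.~de Jongh, M.~Jumelet and F.~Montagna.
On the proof of Solovay's theorem.
\emph{Studia Logica} 50 (1991), 51--69.

\bibitem{Kurahashi}
T.~Kurahashi.
Some observations on the FGH theorem.
arXiv:2110.14872, 2021.

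\bibitem{Pakhomov}
F.~Pakhomov.
Solovay's completeness without fixed points.
arXiv:1703.10262, 2017.

\bibitem{Rosser}
J.\,B.~Rosser.
Extensions of some theorems of G\"odel and Church.
\emph{Journal of Symbolic Logic} 1 (1936), 87--91.

\bibitem{Sierra}
B.~Sierra Miranda.
\emph{On the Provability Logic of Constructive Arithmetic}.
MSc thesis, Universiteit van Amsterdam, 2023.

\bibitem{Solovay}
R.\,M.~Solovay.
Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics} 25 (1976), 287--304.

\bibitem{Visser}
A.~Visser.
On the completeness principle: a study of provability in Heyting's arithmetic and extensions.
\emph{Annals of Mathematical Logic} 22 (1982), 263--295.

\bibitem{VZ}
A.~Visser and J.~Zoethout.
Provability logic and the completeness principle.
\emph{Annals of Pure and Applied Logic} 170 (2019), 718--753.
Numbering as in arXiv:1804.09451.

\end{thebibliography}

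\end{document}
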